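# Zero-dimensionality of $G/G_0$ from subgroups with few generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dikranjan and Lukács proved that $G/G_0$ is zero-dimensional if every closed subgroup of the topological group $G$ is locally pseudocompact. We show that $G$ need only be locally precompact, and that it suffices to test the closures of $k$-generated subgroups. The number $k$ is an explicit finite invariant of the identity component $C$ of the completion: $k=1$ if $C$ is compact, and $k=\max\{2,\,1+\dim\operatorname{Hom}(C,\mathbb R)\}$ otherwise. This bound is sharp for every value of $\dim\operatorname{Hom}(C,\mathbb R)$. Under the same hypothesis we prove that $\dim G=\dim G_0$ and that $C/\overline{G_0}$ is nilpotent. For locally pseudocompact groups, two generators always suffice and one does not.

## 1. Introduction

All groups are Hausdorff. For a topological group $G$ we write:

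- $G_0$ for the identity component;
- $q(G)$ for the quasi-component of the identity;
- $z(G)$ for the intersection of the kernels of all continuous homomorphisms to zero-dimensional groups;
- $o(G)$ for the intersection of all open subgroups.

Then $G_0\subseteq q(G)\subseteq z(G)\subseteq o(G)$. The first three coincide if $G/G_0$ is zero-dimensional.

A space is *zero-dimensional* if it has a base of clopen sets, and *totally disconnected* if its quasi-components are points. By $\dim$ we mean covering dimension, defined by finite cozero covers. A group $G$ is *locally precompact* if its completion $\widetilde G$ is locally compact. It is *locally pseudocompact* if some non-empty open set has pseudocompact closure.

### Known results

Dikranjan [D] proved that $G/G_0$ is zero-dimensional if all closed subgroups of $G$ are pseudocompact. The following extension solved a problem of Comfort and Lukács [CL].

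**Theorem** (Dikranjan–Lukács [DL, Theorem A]). *If every closed subgroup of $G$ is locally pseudocompact, then $G/G_0$ is zero-dimensional and $G_0=q(G)=z(G)=o(G)$.*

Pseudocompactness of $G$ alone is not enough, by examples of Comfort and van Mill [CvM]. To my knowledge, the theorem above is the strongest previous result of its kind. A separate line of work treats abelian groups under minimality assumptions. There, Dikranjan, He and Peng [DHP] proved that a locally precompact, locally minimal, sequentially complete abelian group with $G_0=0$ is zero-dimensional. We assume neither minimality nor commutativity.

### New results

Consider the following condition, which passes to closed subgroups.

> $(P_k)$ For every $F\subseteq G$ with $|F|\le k$, the closure of $\langle F\rangle$ in $G$ is locally pseudocompact.

For a connected locally compact group $C$, let $v(C)$ be the dimension of the real vector space of continuous homomorphisms $C\to\mathbb R$. It is finite, because $C$ is a Lie group modulo a compact normal subgroup. Put

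$$
k(C)=\begin{cases}1&\text{if $C$ is compact},\\ \max\{2,\ v(C)+1\}&\text{otherwise.}\end{cases}
$$

**Theorem A.** *Let $G$ be a locally precompact group with completion $L$, and let $B$ be the closure of $G_0$ in $L$. Suppose that $G$ satisfies $(P_k)$ for $k=k(L_0)$. Then:*

1. *$G/H$ is zero-dimensional for every closed subgroup $H\supseteq G_0$. In particular, $G/G_0$ is zero-dimensional and $G_0=q(G)=z(G)$.*
2. *$\dim G/G_0=0$ and $\dim G=\dim G_0=\dim B$.*
3. *The groups $L_0/B$ and $o(G)/G_0$ are nilpotent.*
4. *If $G$ is a Baire space, or if $L_0$ has dense commutator subgroup, then $B=L_0$ and $G_0=o(G)$.*

Locally pseudocompact groups are locally precompact and Baire, so Theorem A contains the Dikranjan–Lukács theorem. For these groups the number of generators can be made independent of $L_0$.

**Theorem B.** *Let $G$ be locally pseudocompact with completion $L$. Suppose that $G$ satisfies $(P_2)$, or that $L_0$ is compact and $G$ satisfies $(P_1)$. Then $G_0$ is $G_\delta$-dense in $L_0$. Consequently $G/G_0$ is zero-dimensional and $G_0=q(G)=z(G)=o(G)$.*

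**Theorem C (sharpness).** *Let $C$ be a connected locally compact group, and suppose that either*

- *(a) $1\le n\le v(C)$, or*
- *(b) $n=1$ and $C=\mathbb R^2\rtimes\widetilde{SL}_2(\mathbb R)$, where $\widetilde{SL}_2(\mathbb R)$ is the universal cover. Here $v(C)=0$.*

*Then there is a locally precompact group $G$ with $(\widetilde G)_0\cong C$ in which every $n$-generated subgroup has locally compact closure, while $G/G_0$ is totally disconnected and not zero-dimensional. In case (a) with $n=1$, the group $G$ can be taken locally pseudocompact.*

Thus $k(C)$ is exactly the number of generators needed for every $C$ with $v(C)\ge1$. The value $2$ cannot be lowered in general when $v(C)=0$, nor in Theorem B. We do not determine for which individual non-compact $C$ with $v(C)=0$ one generator would be enough.

Three simple examples show the scope of these results.

- Let $G\le\mathbb T^{\omega_1}$ be the sum of the torsion subgroup and the subgroup of countably supported elements. It is pseudocompact, and its finitely generated subgroups have compact closure in $G$. But $G$ meets the diagonal circle in $\mathbb Q/\mathbb Z$, which is not locally pseudocompact. So our hypothesis is strictly weaker than that of [DL], even for pseudocompact abelian groups.
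- Let $G=UT_n(\mathbb Q)$ be the rational unitriangular group with the Euclidean topology. Its finitely generated subgroups are conjugate into $UT_n(\mathbb Z)$, hence discrete. Here $G_0$ is trivial, $o(G)=G$, and $L_0/B=UT_n(\mathbb R)$. So every nilpotency class occurs in (3), and (4) needs an extra hypothesis.
- Erdős's group of rational sequences in $\ell^2$ is totally disconnected and not zero-dimensional [Er]. Its finitely generated subgroups are discrete. So local precompactness cannot be omitted.

Theorem B comes from refining the arguments of [D] and [DL]. Theorem A needs a different method. The group $G$ need not map onto the Lie quotients of $L$, and the reduction to $G/G_0$ used in [DL] is not available, since $(P_k)$ does not obviously pass to quotients. The main new step is Proposition 3, on dense subgroups of Lie groups.

## 2. Tools

A subset is *$G_\delta$-dense* if it meets every non-empty $G_\delta$-set. The *$G_\delta$-closure* is the closure in the topology generated by the $G_\delta$-sets. On a topological group this is a group topology, so the $G_\delta$-closure of a subgroup is a subgroup.

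We use the following standard results.

**(F1)** A group is locally pseudocompact if and only if it is locally precompact and $G_\delta$-dense in its completion [CR, CT]. The completion of a subgroup of $G$ is its closure in $\widetilde G$.

**(F2)** If $L$ is locally compact, then $L/L_0$ is zero-dimensional and $L_0=o(L)$. Also, $L$ has an open subgroup that is *almost connected*, that is, compact modulo its identity component [HR, §7]. An almost connected locally compact group $L$ is $\sigma$-compact. By the Gleason–Yamabe theorem [MZ], its compact normal subgroups $N$ with $L/N$ a Lie group form a filter base $\mathcal N(L)$ converging to $e$.

We write $\mathcal N_\delta(L)$ for the family of countable intersections of members of $\mathcal N(L)$, and $\pi_N:L\to L/N$ for the quotient map. If $N\in\mathcal N_\delta(L)$, then $N$ is a $G_\delta$-set and $L/N$ is second countable. Every $G_\delta$-set containing $e$ contains such an $N$.

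**(F3)** If $N$ is a compact normal subgroup of a locally compact group, then $\pi_N$ is a closed map, and $\pi_N(E_0)=\pi_N(E)_0$ for every closed subgroup $E$ [HR, 5.18, 7.12]. One-parameter subgroups lift through $\pi_N$ [MZ, §4.15].

**(F4)** In a connected locally compact group $C$, every compact subgroup lies in a maximal one. The maximal compact subgroups $K$ are connected and conjugate. There are closed subgroups $R_i\cong\mathbb R$ such that multiplication $R_1\times\dots\times R_r\times K\to C$ is a homeomorphism [Iw, MZ]. If $C$ is a Lie group and $A$ is a closed connected normal subgroup, then $KA/A$ is maximal compact in $C/A$ [Ho, Ch. XV].

**(F5)** A compact connected group is the union of its compact connected abelian subgroups [HM, 9.32]. A compact connected metrizable abelian group has a dense cyclic subgroup [HR, 25.14]. A topologically finitely generated profinite group is metrizable [RZ, 2.5.1].

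**(F6)** (Malcev) An analytic subgroup $A$ of a Lie group is closed if it contains the closure of $\exp(\mathbb RX)$ for each $X\in\operatorname{Lie}(A)$. Each subgroup $\exp(\mathbb RX)$ is either closed or dense in a torus [Ho, Ch. XVI].

**(F7)** A connected nilpotent Lie group has a largest compact subgroup. It is a central torus, and the quotient by it is simply connected. In a simply connected nilpotent Lie group, $\exp$ is a diffeomorphism. Hence roots are unique, and analytic subgroups are closed and simply connected. A closed subgroup of such a group is cocompact if it lies in no proper closed connected subgroup [Ra, Theorem 2.1].

**(F8)** We have $\dim X=\dim\beta X$ for Tychonoff spaces, and $\dim$ is monotone on closed subsets of compact spaces [E1, §7.1]. For separable metrizable spaces, the inequality $\dim\le d$ is preserved by subspaces, by countable unions of closed subspaces, and by limits of inverse sequences [E2, Ch. 1].

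The first lemma is a well-known factorization property. We include its proof.

**Lemma 1.** *Let $X$ be a dense subset of an almost connected locally compact group $L$.*

*(a) Every continuous $f:X\to\mathbb R$ factors continuously through $\pi_N(X)$ for some $N\in\mathcal N_\delta(L)$.*

*(b) If $X$ is $G_\delta$-dense in $Y$, where $X\subseteq Y\subseteq L$, then $f$ extends continuously to $Y$ with the same range. In particular, if $Y$ is connected, so is $X$.*

*Proof.* Call a set $V$ *$N$-saturated* if $VN=V$. The open sets that are $N$-saturated for some $N\in\mathcal N(L)$ form a base of $L$. Given an open set $U$, take a maximal disjoint family of non-empty basic sets inside $U$. It is countable, because Haar measure is $\sigma$-finite, and its union is dense in $U$. Hence $\overline U$ is $N$-saturated for some $N\in\mathcal N_\delta(L)$.

Since $X$ is dense, the sets $\overline{\{f>s\}}$ and $\overline{\{f<s\}}$, for $s\in\mathbb Q$, are closures of open subsets of $L$. Choose one $N\in\mathcal N_\delta(L)$ for which they are all saturated. Then

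$$
\{f<t\}=X\cap\bigcup_{s\in\mathbb Q,\ s<t}\bigl(L\setminus\overline{\{f>s\}}\bigr)
$$

is the trace of an $N$-saturated open set. The same holds for $\{f>t\}$. This proves (a).

In (b) we have $\pi_N(Y)=\pi_N(X)$, because the cosets of $N$ are $G_\delta$-sets. So the factorization gives the extension. ∎

**Lemma 2.** *Let $X$ and $L$ be as in Lemma 1, and let $d$ be a non-negative integer.*

*(a) If $\dim\pi_N(X)\le d$ for all $N$ in a filter base $\mathcal F\subseteq\mathcal N(L)$ converging to $e$, then $\dim X\le d$.*

*(b) If the $G_\delta$-closure $Y$ of $X$ contains a copy of $[0,1]^d$, then $\dim X\ge d$.*

*Proof.* (a) By Lemma 1, a finite cozero cover of $X$ is the preimage of an open cover of $\pi_N(X)$ for some $N\in\mathcal N_\delta(L)$. Shrinking $N$, we may assume that $N=\bigcap_iN_i$ for a decreasing sequence in $\mathcal F$. By compactness, the groups $N_i/N$ converge to the identity of $L/N$. So $\pi_N(X)$ embeds in $\varprojlim\pi_{N_i}(X)$ and has dimension at most $d$. Refine the cover there and pull the refinement back to $X$.

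(b) Lemma 1 gives $\beta X=\beta Y$, and this space contains a $d$-cube. ∎

We shall also use an elementary identity. If $H\le G\le L$ and $U$ is open in $L$, then $U\overline H=UH$, so

$$
G\cap U\overline H=(G\cap U)H. \tag{1}
$$

In particular, if $G$ is dense in $L$ and $B=\overline{G_0}$, then $B$ is normal in $L$ and $G/G_0\to L/B$ is a dense topological embedding.

**Reduction.** In Theorems A and B we may assume that $L$ is almost connected. Indeed, let $L'$ be an open almost connected subgroup of $L$, and put $G'=G\cap L'$. Then $G'$ is clopen in $G$, inherits the hypotheses, and has completion $L'$. Moreover $G'_0=G_0$, $L'_0=L_0$ and $o(G')=o(G)$. The spaces $G$ and $G/G_0$ are topological sums of copies of $G'$ and $G'/G_0$ respectively. Finally, $G'/(G'\cap H)$ is a clopen subspace of the homogeneous space $G/H$. So the conclusions for $G'$ imply those for $G$.

## 3. Proof of Theorem B

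The use of $1$ and $\sqrt2$, together with the metrizability of finitely generated profinite groups, is taken from [DL].

Assume that $L$ is almost connected. Fix $N\in\mathcal N_\delta(L)$ and write $\pi=\pi_N$. It suffices to show that $\pi(G_0)=\pi(L_0)$.

By (F4) and (F5), the metrizable group $\pi(L_0)$ is generated by closed subgroups $S$ of two kinds: compact connected abelian groups, and copies of $\mathbb R$. Only the first kind occurs if $L_0$ is compact. We show that each such $S$ lies in $\pi(G_0)$.

A group of the first kind has one topological generator, and $\mathbb R$ is topologically generated by $1$ and $\sqrt2$. By (F1), $\pi(G)=L/N$. Lift these one or two generators to a set $F\subseteq G$, and let $E$ be the closure of $\langle F\rangle$ in $L$. By the hypothesis and (F1), $G\cap E$ is $G_\delta$-dense in $E$.

By (F3), $\pi(E_0)=\pi(E)=S$, so $E=E_0(E\cap N)$. Thus $E/E_0$ is a topologically finitely generated profinite group. It is therefore metrizable, and $E_0$ is a $G_\delta$-set in $E$.

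It follows that $G\cap E_0$ is $G_\delta$-dense in $E_0$. By Lemma 1 it is connected, so it lies in $G_0$. The fibres of $\pi$ are $G_\delta$-sets, whence

$$S=\pi(E_0)=\pi(G\cap E_0)\subseteq\pi(G_0).$$

So $G_0$ is $G_\delta$-dense in $L_0$. By (1), $G/G_0$ embeds in the zero-dimensional group $L/L_0$. Also $o(G)\subseteq G\cap o(L)=G\cap L_0=G_0$. ∎

## 4. Dense subgroups of Lie groups

**Proposition 3.** *Let $D$ be a dense subgroup of a connected Lie group $M$, and let $k\ge k(M)$. For $F\subseteq D$ with $|F|\le k$, put $E_F=(\overline{\langle F\rangle})_0$. Suppose that every $E_F$ lies in $D$, and let $A$ be the subgroup they generate. Then:*

*(a) $A$ is closed, connected and normal in $M$, and $\operatorname{Lie}(A)=\sum_F\operatorname{Lie}(E_F)$;*

*(b) $M/A$ is nilpotent;*

*(c) $D/A$ is countable.*

*Proof.* We denote Lie algebras by the corresponding Fraktur letters.

**Step 1: proof of (a).** The subspace $\mathfrak a=\sum_F\operatorname{Lie}(E_F)$ is invariant under $\operatorname{Ad}(D)$, hence under $\operatorname{Ad}(M)$. So it is an ideal, and its analytic subgroup is normal and contains every $E_F$.

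Choose a basis $X_1,\dots,X_a$ of $\mathfrak a$ from $\bigcup_F\operatorname{Lie}(E_F)$. The products $\exp(t_1X_1)\cdots\exp(t_aX_a)$ generate this analytic subgroup. It therefore equals $A$. Note that $A\subseteq D$.

Let $X\in\mathfrak a$, and suppose that $\exp(\mathbb RX)$ is dense in a torus $S$. Each non-trivial character of $S$ kills $\exp(tX)$ for only countably many $t$. Hence some $g=\exp(tX)$ generates a dense subgroup of $S$. Since $g\in D$, we get $S=E_{\{g\}}\subseteq A$. By (F6), $A$ is closed.

Write $\rho:M\to Q=M/A$ for the quotient map. A compact Lie group has finitely many components, so:

$$
\text{if $g\in D$ lies in a compact subgroup of $M$, then $\rho(g)$ has finite order.} \tag{2}
$$

**Step 2: the compact case.** Suppose that $M$ is compact. By (2), $\rho(D)$ is a dense torsion subgroup of the compact connected Lie group $Q$, which is linear. By the Jordan–Schur theorem, a torsion subgroup of $GL_n(\mathbb C)$ has an abelian subgroup of finite index. The closure of such a subgroup of $\rho(D)$ has finite index in $Q$, and so equals $Q$. Thus $Q$ is a torus, and its torsion subgroup is countable. This proves (b) and (c) for compact $M$.

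From now on $M$ is non-compact, so $k\ge2$ and $k\ge v(M)+1$.

**Step 3: proof of (b).** We iterate commutators, as in Zassenhaus's classical argument. Let $O$ be the open set of $g\in M$ for which $\operatorname{Ad}(g)-1$ has spectral radius less than $1$. Fix $g\in D\cap O$. We claim that the operator

$$\tau=\operatorname{Ad}(\rho(g))-1$$

on $\mathfrak q$ is nilpotent. Its spectral radius is also less than $1$.

The map $\varphi(h)=ghg^{-1}h^{-1}$ fixes $e$ and has derivative $\operatorname{Ad}(g)-1$ there. So $\varphi^j(h)\to e$ for all $h$ in some open neighbourhood $W$ of $e$. For $h\in D\cap W$, this sequence lies in the Lie group $\overline{\langle g,h\rangle}$. It therefore eventually lies in the identity component $E_{\{g,h\}}\subseteq A$. Thus

$$
\text{for each $h\in D\cap W$ there is $j$ with $\rho(\varphi^j(h))=e$.} \tag{3}
$$

Suppose that $\tau$ is not nilpotent. Write $\mathfrak q=V_0\oplus V_1$ with both summands invariant, $\tau$ nilpotent on $V_0$, and $\tau$ invertible on $V_1\ne0$. Choose a norm on $V_1$ and a number $c>0$ such that

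$$4c|x_1|\le|\tau x_1|\le(1-c)|x_1|\qquad(x_1\in V_1).$$

Then choose a norm on $V_0$ with $|\tau x_0|\le c|x_0|$, and give $\mathfrak q$ the maximum norm.

Let $\psi$ be the map induced by $\varphi$ on $Q$, written in exponential coordinates. Choose $\delta>0$ so that, on the ball $|x|<\delta$, the map $\exp$ is a chart and $|\psi(x)-\tau x|\le c|x|$. Put

$$\Omega=\{x_0+x_1:\ |x_0|<|x_1|<\delta\}.$$

If $x\in\Omega$ and $y=\psi(x)$, then

$$|y_0|\le2c|x_1|<3c|x_1|\le|y_1|\le|x_1|.$$

Hence $\psi(\Omega)\subseteq\Omega$. The set $\Omega$ is open and $0\in\overline\Omega\setminus\Omega$. Since $\rho$ is open, $W\cap\rho^{-1}(\exp\Omega)$ is a non-empty open set. Any element of $D$ in it contradicts (3). This proves the claim.

By density, $(\operatorname{Ad}(\rho(g))-1)^{\dim Q}=0$ for all $g\in O$. So for each $X\in\mathfrak q$, the operator $e^{t\operatorname{ad}X}$ is unipotent for all small $t$, and hence $\operatorname{ad}X$ is nilpotent. By Engel's theorem, $Q$ is nilpotent.

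**Step 4: a nilpotent supplement to $A$.** The image in $Q$ of a closed subgroup of $M$ need not be closed. We therefore choose the generators to be tested inside a suitable subgroup $P$ with $\rho(P)=Q$.

Let $T$ be the largest compact subgroup of $Q$. By (F7), $T$ is a central torus and $U=Q/T$ is simply connected. Let

$$\alpha:M\longrightarrow U/[U,U]\cong\mathbb R^m$$

be the natural surjection. Then $m\le v(M)$, so $m+1\le k$.

Let $S$ be a maximal torus of a maximal compact subgroup of $M$. By (F4), $\rho(S)=T$, and $S$ is maximal among the tori of $M$. Let $\mathfrak z$ be the subalgebra of $\mathfrak m$ fixed by $\operatorname{Ad}(S)$. Since $S$ acts trivially on $\mathfrak q$, averaging over $S$ shows that $\mathfrak z$ maps onto $\mathfrak q$.

Let $\mathfrak h$ be a Cartan subalgebra of $\mathfrak z$. It is nilpotent, and it contains the central subalgebra $\mathfrak s$. Surjective homomorphisms map Cartan subalgebras to Cartan subalgebras [Bo, Ch. VII, §2]. Since $\mathfrak q$ is nilpotent, $\mathfrak h$ maps onto $\mathfrak q$.

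Let $R$ be the closure of the analytic subgroup of $\mathfrak h$. Then $R$ is connected and nilpotent, $S\subseteq R$, and $\rho(R)=Q$. By (F7) and the maximality of $S$, the torus $S$ is central in $R$ and $R/S$ is simply connected.

Choose $m$ elements of $\operatorname{Lie}(R/S)$ that map to a basis of $\mathfrak u/[\mathfrak u,\mathfrak u]$, and let $\mathfrak p'$ be the subalgebra they generate. Recall that a subalgebra of a nilpotent Lie algebra that maps onto the abelianization is the whole algebra. So $\mathfrak p'$ maps onto $\mathfrak u$. Since $\mathfrak p'$ has $m$ generators, the induced map

$$\mathfrak p'/[\mathfrak p',\mathfrak p']\longrightarrow\mathfrak u/[\mathfrak u,\mathfrak u]$$

is an isomorphism.

Let $P'\le R/S$ be the closed simply connected subgroup with Lie algebra $\mathfrak p'$, and let $P\le R$ be its preimage. Then $\rho(P)=Q$, and $\alpha$ induces the abelianization map of $P'=P/S$. Since $A\subseteq D$,

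$$
\rho(D\cap P)=\rho(D). \tag{4}
$$

**Step 5: proof of (c).** By (4), $\alpha(D\cap P)$ is dense in $\mathbb R^m$. Choose $g_1,\dots,g_m\in D\cap P$ whose images form a basis. Let $\Gamma=\langle g_1,\dots,g_m\rangle$. Primes will denote images in $P'$.

A closed connected subgroup of $P'$ containing $\Gamma'$ maps onto the abelianization, and so equals $P'$. By (F7), every closed subgroup of $P'$ containing $\Gamma'$ is cocompact.

Let $g\in D\cap P$, and put $H=\overline{\langle g_1,\dots,g_m,g\rangle}$ and $E=H_0$. Since $m+1\le k$, we have $E\subseteq A$. By (F3), $H'$ is closed in $P'$ and has identity component $E'$. So $\Gamma'E'$ is an open subgroup of $H'$, and it is closed and cocompact in $P'$.

The set $H'/\Gamma'E'$ is closed and discrete in the compact space $P'/\Gamma'E'$, so it is finite. Consequently

$$g^j\in\Gamma ES\qquad\text{for some }j\ge1.$$

Both $E$ and $S$ map trivially to $U$. By (4), every element of the image of $D$ in $U$ therefore has a positive power in the countable image of $\Gamma$. Roots in $U$ are unique, so the image of $D$ in $U$ is countable.

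Finally, let $t\in\rho(D)\cap T$, and choose $s\in S$ with $\rho(s)=t$. Then $s\in DA=D$, so $t$ has finite order by (2). Thus $\rho(D)\cap T$ is countable as well, and $\rho(D)=D/A$ is countable. ∎

## 5. Proof of Theorem A

Assume that $L$ is almost connected. Fix $N\in\mathcal N(L)$ and put

$$\pi=\pi_N,\qquad M=\pi(L_0),\qquad D=\pi(G)\cap M.$$

The group $M$ is the identity component of $L/N$, and it is open of finite index. So $D$ is dense in $M$. Also $k(M)\le k(L_0)=k$, because $M$ is a quotient of $L_0$.

Let $F\subseteq D$ with $|F|\le k$. Lift each element of $F$ to $G$, and let $H_F$ be the closed subgroup of $G$ generated by the lifts. It is locally pseudocompact and satisfies $(P_k)$. If $k=1$, then $(\overline{H_F})_0\subseteq L_0$ is compact. So Theorem B applies in every case:

$$
(H_F)_0\ \text{ is $G_\delta$-dense in }\ (\overline{H_F})_0. \tag{5}
$$

By (F3) and (5),

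$$E_F=\pi\bigl((\overline{H_F})_0\bigr)=\pi\bigl((H_F)_0\bigr)\subseteq\pi(G_0)\subseteq D.$$

Proposition 3 now gives a closed connected normal subgroup $A_N$ of $M$, contained in $\pi(G_0)$, such that $M/A_N$ is nilpotent and $D/A_N$ is countable. The set $\pi(G_0)/A_N$ is a countable connected subset of a manifold, so it is a point. We have proved that, for every $N\in\mathcal N(L)$,

$$
\pi_N(G_0)=\pi_N(B)=A_N,\qquad [G:G\cap BN]\le\aleph_0,\qquad L_0N/BN\ \text{ is nilpotent}. \tag{6}
$$

**Part 1.** Let $H\supseteq G_0$ be a closed subgroup of $G$, and let $U$ be an open neighbourhood of $e$ in $L$. Choose an open set $V\ni e$ and $N\in\mathcal N(L)$ with $VN\subseteq U$. Let $\theta:L\to L/N\overline H$ be the quotient map onto this manifold.

By (6), $\theta(G)$ is countable, hence zero-dimensional. Choose a clopen subset $W$ of $\theta(G)$ with $\theta(e)\in W\subseteq\theta(V)$. The set $G\cap\theta^{-1}(W)$ is a clopen neighbourhood of $e$ in $G$ and a union of cosets $gH$. By (1), it lies in

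$$G\cap VN\overline H\subseteq(G\cap U)H.$$

So the homogeneous space $G/H$ has a base of clopen sets.

**Part 2.** By (1), $G/G_0$ is a dense subgroup of $L/B$. By (6), its image in each $L/BN$ is countable. Lemma 2(a), applied to the filter base $\{BN/B\}$, gives $\dim G/G_0=0$.

Let $d=\sup_N\dim A_N$, possibly infinite, and let $X$ be any of $G$, $G_0$, $B$. We show that $\dim X=d$.

By (6), $\pi_N(X)$ is a countable union of cosets of the closed subgroup $A_N$. So $\dim\pi_N(X)\le d$ by (F8). Lemma 2(a), applied in $\overline X$ to the filter base $\{N\cap\overline X\}$, gives $\dim X\le d$.

For the reverse inequality, fix $N$ and put $a=\dim A_N$. Let $Y$ be the $G_\delta$-closure of $G_0$ in $L$. By (5), the subgroup $Y$ contains every $(\overline{H_F})_0$. By Proposition 3(a), $\operatorname{Lie}(A_N)$ has a basis $X_1,\dots,X_a$ with $X_i\in\operatorname{Lie}(E_{F_i})$ for suitable $F_i$. Using (F3), lift $t\mapsto\exp(tX_i)$ to a one-parameter subgroup $\xi_i$ of $(\overline{H_{F_i}})_0$.

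The map

$$(t_1,\dots,t_a)\longmapsto\xi_1(t_1)\cdots\xi_a(t_a)\in Y$$

is injective on a small closed cube, because its composite with $\pi_N$ is an immersion at $0$. So $Y$ contains an $a$-cube. The $G_\delta$-closure of $X$ contains $Y$, and Lemma 2(b) gives $\dim X\ge a$. Hence $\dim X=d$.

**Part 3.** Write $Q_N=L_0N/BN$. Fix $N_1\in\mathcal N(L)$, and let $c$ be the nilpotency class of $Q_{N_1}$. For $N\subseteq N_1$, the kernel of $Q_N\to Q_{N_1}$ is the compact group $Q_N\cap(BN_1/BN)$. It is central by (F7), so $Q_N$ has class at most $c+1$.

Since $\bigcap_{N\subseteq N_1}BN=B$, the group $L_0/B$ has class at most $c+1$. Since $o(G)\subseteq G\cap L_0$ and $G\cap B=G_0$, the group $o(G)/G_0$ embeds in $L_0/B$.

**Part 4.** Suppose that $G$ is Baire. By (6), the closed subgroup $G\cap BN$ has countable index in $G$, so it is open. Its closure is then an open subgroup of $L$ contained in $BN$. Thus $L_0\subseteq BN$ for every $N$, and $L_0=B$.

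Suppose instead that $L_0$ has dense commutator subgroup. Then every term of the lower central series of $L_0/B$ is dense. By Part 3, $L_0/B$ is trivial.

In both cases $o(G)\subseteq G\cap L_0=G\cap B=G_0$. ∎

## 6. Proof of Theorem C

### A connected subgroup of $\mathbb R^n$

Miller [Mi] constructed countable dense subgroups of $\mathbb R^n$ that meet every hyperplane in a discrete set. We need a connected group with a related property.

**Lemma 4.** *For each $n\ge1$ there is a dense connected $\mathbb Q$-linear subspace $D_n\subseteq\mathbb R^n$ whose $n$-generated subgroups are all discrete.*

*Proof.* Take $D_1=\mathbb R$, and let $n\ge2$. Call a $\mathbb Q$-subspace $D\supseteq\mathbb Q^n$ *good* if any $n$ or fewer $\mathbb Q$-independent vectors in $D$ are $\mathbb R$-independent. The $n$-generated subgroups of a good subspace are discrete. The space $\mathbb Q^n$ is good, and so is the union of a chain of good subspaces.

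A *$D$-hyperplane* is an affine hyperplane that is the affine span of points of $D$. The set $D$ meets each $D$-hyperplane in a dense subset of it. Every proper affine subspace spanned by points of $D$ lies in a $D$-hyperplane.

If $D$ is good and $x$ lies on no $D$-hyperplane, then $D+\mathbb Qx$ is good. Indeed, a $\mathbb Q$-subspace of dimension $j\le n$ that is not contained in $D$ has a basis $d_1,\dots,d_{j-1},x-d$ with $d,d_i\in D$. A real dependence among these vectors would put $x$ in the affine span of $d,d+d_1,\dots,d+d_{j-1}$.

*Claim.* Let $D$ be good with $|D|<\mathfrak c$. Let $Z$ be a closed set disjoint from $D$ such that $\mathbb R^n\setminus Z$ is disconnected. Then some point of $Z$ lies on no $D$-hyperplane.

There are fewer than $\mathfrak c$ $D$-hyperplanes. So it suffices to find a subset of $Z$ of size $\mathfrak c$ that meets each of them in a finite set.

Suppose first that $Z$ is not covered by countably many hyperplanes. Remove from $Z$ all relatively open sets that are so covered. By the Lindelöf property, what remains is a non-empty closed set $Z'$ in which no non-empty relatively open set lies in a hyperplane. Thus $Z'$ is perfect, and the affinely independent tuples form a dense open subset of $(Z')^{n+1}$. Mycielski's theorem [Ke, 19.1] gives a Cantor set in $Z'$ in which any $n+1$ distinct points are affinely independent. This set is as required.

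Suppose now that $Z\subseteq\bigcup_{i<\omega}H_i$ for hyperplanes $H_i$. Write $\mathbb R^n\setminus Z=U\sqcup V$ with $U,V$ non-empty and open, and choose $a\in U\setminus\bigcup_iH_i$. Every segment from $a$ to a point of $V$ meets $Z$. So $V$ is covered by the cones

$$\{a+t(y-a):t>0,\ y\in Z\cap H_i\}.$$

If $Z\cap H_i$ is nowhere dense in $H_i$, its cone is nowhere dense in $\mathbb R^n$. By Baire's theorem, $Z$ therefore contains a non-empty relatively open subset $O$ of some $H_i$.

Since $O\cap D=\emptyset$, this $H_i$ is not a $D$-hyperplane. Identify $H_i$ with $\mathbb R^{n-1}$, with the origin in $O$. A short arc of the curve $(t,t^2,\dots,t^{n-1})$ lies in $O$ and meets every other hyperplane in a finite set. This proves the claim.

Enumerate the closed sets with disconnected complement as $Z_\beta$, $\beta<\mathfrak c$. Start with $\mathbb Q^n$, and take unions at limit stages. At stage $\beta$, if the current subspace misses $Z_\beta$, adjoin a point given by the claim. The result is a good subspace $D_n$ that meets every $Z_\beta$.

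A separation of $D_n$ would extend to two disjoint non-empty open subsets of $\mathbb R^n$. The complement of their union would be some $Z_\beta$ missing $D_n$. So $D_n$ is connected. ∎

### The case $C=\mathbb R^n$

We use the graph of a discontinuous homomorphism, a standard device (see [DL, §5]). Let $K=\mathbb Z_3^{\omega_1}$, where $\mathbb Z_3$ is the ring of $3$-adic integers. Let $\Sigma\le K$ be the $G_\delta$-dense submodule of countably supported elements.

The indicator functions of countably many disjoint uncountable subsets of $\omega_1$ are $\mathbb Z_3$-independent in $K/\Sigma$. Send the $j$-th of them to $3^{-j}\in\mathbb Q_3$. Since $\mathbb Q_3$ is an injective $\mathbb Z_3$-module, this extends to a $\mathbb Z_3$-linear surjection $K/\Sigma\to\mathbb Q_3$.

Both $\mathbb Q_3$ and $D_n$ are $\mathbb Q$-vector spaces of dimension $\mathfrak c$. So we obtain an additive surjection

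$$h:K\to D_n$$

whose kernel is a $\mathbb Z_3$-submodule containing $\Sigma$. Put

$$G_n=\{(x,h(x)):x\in K\}\le K\times\mathbb R^n.$$

Each fibre of $h$ is $G_\delta$-dense in $K$. Hence $G_n$ is $G_\delta$-dense in $K\times D_n$, and dense in $K\times\mathbb R^n$. It is totally disconnected, because it projects injectively to $K$.

*The group $G_n$ is not zero-dimensional.* Let $W$ be a clopen neighbourhood of $0$ in $G_n$. By Lemma 1, its indicator function extends to a continuous map $K\times D_n\to\{0,1\}$. This map equals $1$ on the connected set $\{0\}\times D_n$, which therefore lies in $\overline W$. So $W$ is not contained in $K\times\{y:|y|<1\}$.

*Every $n$-generated subgroup $\Gamma\le G_n$ has locally compact closure in $G_n$.* Let $\Gamma_K=\Gamma\cap(K\times\{0\})$. The projection of $\Gamma$ to $\mathbb R^n$ is discrete, so the closure of $\Gamma$ in $K\times\mathbb R^n$ is $\Gamma+\overline{\Gamma_K}$. The group $\Gamma_K$ is a finitely generated subgroup of $\ker h\times\{0\}$. Its closure is its $\mathbb Z_3$-span, which also lies in $\ker h\times\{0\}$. So the locally compact group $\overline\Gamma$ lies in $G_n$.

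### Case (a)

Let $\sigma:C\to\mathbb R^n$ have as its coordinates $n$ linearly independent continuous homomorphisms. Take $N\in\mathcal N(C)$. Then $\sigma$ factors through a surjective, hence open, homomorphism of Lie groups $C/N\to\mathbb R^n$. The kernel of that homomorphism is connected, because $\mathbb R^n$ is simply connected.

By (F3), $\ker\sigma=(\ker\sigma)_0N$. By (F4), $N$ lies in a compact connected subgroup of $C$, and that subgroup lies in $(\ker\sigma)_0$. So $\ker\sigma$ is connected.

Let

$$G=\{(x,c)\in K\times C:\sigma(c)=h(x)\}$$

be the preimage of $G_n$ under the open map $\mathrm{id}\times\sigma$. It is dense in $K\times C$, so $(\widetilde G)_0\cong C$. We have $G_0=\{0\}\times\ker\sigma$ and $G/G_0\cong G_n$.

If $\Gamma\le G$ is $n$-generated, the closure of its image in $K\times\mathbb R^n$ lies in $G_n$. So the closure of $\Gamma$ in $K\times C$ lies in $G$, and it is locally compact.

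If $n=1$, then $h$ maps onto $\mathbb R$ with $G_\delta$-dense fibres. Thus $G$ is $G_\delta$-dense in $K\times C$, and it is locally pseudocompact by (F1).

### Case (b)

The group $C=\mathbb R^2\rtimes\widetilde{SL}_2(\mathbb R)$ has perfect Lie algebra, so $v(C)=0$. It is homeomorphic to $\mathbb R^5$, so by (F4) it has no non-trivial compact subgroup.

Let $\Delta\le\widetilde{SL}_2(\mathbb R)$ be the preimage of $SL_2(\mathbb Z[1/2])$. It is countable and dense. Let

$$p:\Delta\to SL_2(\mathbb Z[1/2])\subseteq SL_2(\mathbb Z_3)$$

be the projection. Take $h:K\to\mathbb R$ as above, with $n=1$, and apply it coordinatewise to $K^2$. Being additive, $h$ is $\mathbb Z[1/2]$-linear. Therefore

$$G=\bigl\{\bigl((x,p(\gamma)),\,(h(x),\gamma)\bigr):x\in K^2,\ \gamma\in\Delta\bigr\}$$

is a subgroup of $K'\times C$, where $K'=K^2\rtimes SL_2(\mathbb Z_3)$ is profinite.

As a space, $G$ is the product of $G_1^2$ and a countable metrizable space. So it is totally disconnected and not zero-dimensional.

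Let $L$ be the closure of $G$ in $K'\times C$. Its projection to $C$ is closed and dense, hence equal to $C$. By (F3), $L_0$ also projects onto $C$. Since $L_0\subseteq\{e\}\times C$, we get $L_0\cong C$.

Finally, let $g\in G$. Suppose that its $C$-coordinate is non-trivial. A cyclic subgroup of a locally compact group is either relatively compact or infinite and discrete [HR, 9.1]. So this coordinate generates an infinite discrete subgroup of $C$, and $\langle g\rangle$ is discrete and closed.

If the $C$-coordinate is trivial, then $\gamma=e$ and $x\in(\ker h)^2$. The closure of $\langle g\rangle$ is then the compact group $\mathbb Z_3x\subseteq(\ker h)^2$, which lies in $G$. ∎
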